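\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eqd}{\overset{d}{=}}
\newcommand{\one}{\mathbf{1}}

\title[Regularity of Markov fields]{Regularity of Markov fields and a moment-free characterization of the Gaussian free field}
\author{Claude}
\date{Autonomous unpublished manuscript}
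\keywords{Gaussian free field, domain Markov property, conformal invariance, L\'evy--Khintchine formula, stable noise}
\subjclass[2020]{60G60, 60E07, 60G20}

\begin{document}

\begin{abstract}
We study random distributions on $\RR^d$, $d\ge2$, that have the domain Markov property of the Gaussian free field, without any integrability condition. Under stochastic continuity we prove that such a field is infinitely divisible, and that its non-Gaussian part is a Poisson superposition of distributions supported at single points. This leads to a complete list of the self-similar examples whose exponent lies in $[0,d/2)$. It follows that the characterizations of the free field by Berestycki, Powell and Ray in the plane, and by Aru and Powell in $\RR^d$, hold with no moment assumption. In the plane, a conformally invariant Markov field that does not charge thin boundary layers is the sum of a free field, a Cauchy white noise and a constant. For the fractional Laplacian, the Markov property forces Gaussianity even without a boundary condition.
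\end{abstract}

\maketitle

\section{Introduction}

A random distribution $h$ on a domain $D\subset\RR^d$ has the domain Markov property if, for every ball $B$ inside $D$, it splits into independent parts $h=h^B+\varphi$, where $h^B$ is the field belonging to $B$ and $\varphi$ is harmonic in $B$. Writing $\chi_B$ for the characteristic functional of $h^B$, we then have
\begin{equation}\label{Eq:affine}
\EE\big[e^{i(h,f)}\,\big|\,\varphi\big]=\chi_B(f)\,e^{i(\varphi,f)}
\end{equation}
for all test functions $f$.

The principal example is the Gaussian free field with Dirichlet boundary conditions \cite{She}, which is the scaling limit of many random surfaces, among them the height function of domino tilings \cite{Ken}. Fractional Gaussian fields \cite{LSSW} have the same property with a fractional power of the Laplacian. One would like to recognize these fields from the Markov property and their symmetries alone.

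The first theorem of this kind is due to Berestycki, Powell and Ray \cite{BPR1}. They showed that a conformally invariant planar field with the domain Markov property, zero boundary conditions and finite fourth moments is a multiple of the free field. In \cite{BPR2} they lowered the requirement to moments of order $1+\eps$, which excludes a `stable free field' of index $\alpha\in(1,2)$. Aru and Powell \cite{AP} treated all dimensions $d\ge2$, using only balls, translations and scaling, again under moment assumptions. Aru and Woessner \cite{AW} replaced independence by a martingale-type condition, which involves moments by its nature, and included fractional fields. These papers leave open whether any moment is needed, and in particular whether there is a stable free field of index $\alpha\le1$. As far as we know, this has not been decided since.

The Markov property and the symmetries do allow heavy tails. A simple example is Cauchy white noise $\cC$ in the plane, defined by
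\begin{equation}\label{Eq:cauchy}
\EE\, e^{i(\cC,f)}=\exp\Big(-\int|f(x)|\,dx\Big).
\end{equation}
It is conformally invariant in exactly the same sense as the free field, and it has the domain Markov property with $\varphi=0$ in $B$. In dimension $d$, stable white noise of index $2d/(d+2)$ has the Markov property and the scaling of the free field, and so do suitable derivatives of other stable noises.

We show that the only obstructions are noises of this kind, and that no moment assumption is needed. Theorem~\ref{Thm:main} gives a L\'evy--Khintchine description of every stochastically continuous Markov family, with no invariance assumed. Theorem~\ref{Thm:class} lists the self-similar fields. Theorem~\ref{Thm:dirichlet} shows that a zero boundary condition, imposed only in probability, leaves nothing but the free field. Theorem~\ref{Thm:conformal} shows that under conformal invariance \eqref{Eq:cauchy} is the only noise that survives, and Corollary~\ref{Cor:BPR} is the moment-free form of \cite{BPR2}.

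The approach has a parallel in the work of Keller-Ressel, Schachermayer and Teichmann \cite{KST} on affine processes. They factorize an exponential-affine characteristic function along a fine time skeleton, control the factors through continuity properties of the process, and identify the limit by a uniqueness theorem. This produces L\'evy--Khintchine parameters with no a priori regularity or integrability. Formula \eqref{Eq:affine} is an affine property in which time is replaced by a nested family of balls, and Theorem~\ref{Thm:main} is an analogue of their result. The state enters \eqref{Eq:affine} linearly, so that the skeleton step is easier than in \cite{KST}; the additional work is to locate the L\'evy measure in space. Several other ingredients have classical relatives. Explorations by concentric balls are used in \cite{BPR1,AP}. In the self-similar case the skeleton step is akin to the infinite divisibility of operator self-decomposable laws \cite{Urb}. The noises we meet are fields with independent values in the sense of \cite{GV}, and the reduction to single points is modelled on the theory of completely random measures \cite{Kin}.

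\section{Definitions and Preliminaries}

Fix $d\ge2$ and $s\in(0,1]$, and put $L=(-\Delta)^s$. Balls $B(a,r)$ are open, $\BB=B(0,1)$, and $B'\Subset B$ means $\overline{B'}\subset B$. Let $\cE=C^\infty(\RR^d)$. Its dual $\cE'$, the space of compactly supported real distributions, carries the $\sigma$-algebra generated by the maps $T\mapsto(T,f)$. For $T\in\cE'$ the distribution $LT$ is defined by $(LT,g)=(T,Lg)$, $g\in C_c^\infty(\RR^d)$. We call $T$ \emph{$L$-harmonic} in an open set if $LT$ vanishes there.

By Minlos' theorem \cite{GV}, the characteristic functionals of random elements of $\cE'$ are exactly the continuous positive definite functionals on $\cE$ that equal $1$ at the origin. The same holds for $C_c^\infty(D)$ and its dual.

\begin{defn}\label{Def:family}
A \emph{Markov family} assigns to each ball $B\subset\RR^d$ the law of a random element $h^B$ of $\cE'$, such that:
\begin{enumerate}[(i)]
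\item $\supp h^B\subset\overline B$ almost surely;
\item if $B'\Subset B$, then $h^B\eqd h^{B'}+\varphi$, where $\varphi$ is a random element of $\cE'$ that is independent of $h^{B'}$ and almost surely $L$-harmonic in $B'$;
\item for each $f\in\cE$ the law of $(h^{B(a,r)},f)$ is weakly continuous in $(a,r)\in\RR^d\times[0,\infty)$, where $h^{B(a,0)}=0$.
\end{enumerate}
We write $\chi_B(f)=\EE\,e^{i(h^B,f)}$.
\end{defn}

Let $0\le\gamma<d/2$. For $B=B(a,r)$ define $S_B:\cE'\to\cE'$ by
\[
(S_BT,f)=r^{d-\gamma}\big(T,f(a+r\,\cdot)\big),
\]
so that formally $S_BT=r^{-\gamma}T((\cdot-a)/r)$.

\begin{defn}\label{Def:field}
A \emph{self-similar Markov field} with exponent $\gamma$ is a random element $h$ of $\cE'$, supported in $\overline\BB$, such that for every ball $B\Subset\BB$
\[
h\eqd S_Bh'+\varphi .
\]
Here $h'$ is a copy of $h$, and $\varphi$ is independent of $h'$ and almost surely $L$-harmonic in $B$.
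\end{defn}

\begin{rem}\label{Rem:family}
For $s=1$ and $\gamma=(d-2)/2$ this is the Markov property with scaling of \cite{AP}. Fields that are given only on the open ball, as in \cite{BPR1,BPR2}, are treated in Lemma~\ref{Lem:extension}.

Every self-similar Markov field defines a Markov family by $h^B=S_Bh$. Property (ii) follows by applying $S_B$ to a decomposition of $h$. Property (iii) holds because $(a,r)\mapsto r^{d-\gamma}f(a+r\,\cdot)$ is continuous into $\cE$ and vanishes at $r=0$.
\end{rem}

We call a random element $Y$ of $\cE'$ infinitely divisible if all vectors $((Y,f_j))_{j\le k}$ are. By Minlos' theorem its law then has convolution roots on $\cE'$. We quote the L\'evy--Khintchine theorem on the dual of a nuclear space; see \cite{Fer,FM}.

\begin{prop}\label{Prop:LK}
If $Y$ is infinitely divisible, then
\[
\log\EE\,e^{i(Y,f)}=i(m,f)-\tfrac12Q(f)+\int\big(e^{i(T,f)}-1-i(T,f)\one_K(T)\big)\,\nu(dT).
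\]
Here $m\in\cE'$, $Q$ is a continuous non-negative quadratic form on $\cE$, and $K$ is the polar of the unit ball of a continuous seminorm on $\cE$. The $\sigma$-finite measure $\nu$ on $\cE'\setminus\{0\}$ satisfies $\nu(K^c)<\infty$ and $\int_K(T,f)^2\,\nu(dT)<\infty$ for all $f$.
\end{prop}

We call $Q$ the Gaussian form and $\nu$ the L\'evy measure of $Y$, and we write $Q(f,f')$ for the associated bilinear form. The following facts come from the finite-dimensional theory \cite{Sato}. The law of $Y$ determines $Q$ and $\nu$. Both are additive for independent summands. If $(Y,f)=0$ almost surely, then $Q(f)=0$ and $(T,f)=0$ for $\nu$-almost every $T$. Finally,
\begin{equation}\label{Eq:real}
-\log\big|\EE\,e^{i(Y,f)}\big|=\tfrac12Q(f)+\int\big(1-\cos(T,f)\big)\,\nu(dT).
\end{equation}

We next describe the examples. Put $\|g\|_L^2=\int g\,Lg$, let $H_B$ be the completion of $C_c^\infty(B)$ in this norm, and define
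\begin{equation}\label{Eq:green}
G_B(f)=\sup\Big\{2\int fg-\|g\|_L^2:\ g\in C_c^\infty(B)\Big\}.
\end{equation}
Then $G_B(f)=\|u_B\|_L^2\le C_B\int_Bf^2$, where $u_B\in H_B$ solves $Lu_B=f$ in $B$. Moreover
\begin{equation}\label{Eq:greenscale}
G_{B(a,r)}(f)=r^{d+2s}\,G_\BB\big(f(a+r\,\cdot)\big).
\end{equation}
The \emph{free field} $\Gamma$ is the centred Gaussian element of $\cE'$ for which $(\Gamma,f)$ has variance $G_\BB(f)$. For $s=1$ it is the Dirichlet Gaussian free field in $\BB$.

Let $\cP$ be the space of distributions with support in $\{0\}$, and $\cP_n$ the subspace of those of order at most $n$. We use the norm $|p|^2=\sum_\beta(p,y^\beta)^2$, where $\beta$ runs through the multi-indices. Let $\cM$ be the set of distributions whose support is a single point. We identify $T\in\cM$ with the pair $(x,p)\in\RR^d\times(\cP\setminus\{0\})$ for which $(T,f)=(p,f(x+\cdot))$, and we put $\cM_A=\{(x,p):x\in A\}$. Define $V_r$ on $\cP$ by $(V_rp,f)=r^{d-\gamma}(p,f(r\,\cdot))$. Then
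\begin{equation}\label{Eq:Vr}
(V_rp,y^\beta)=r^{d-\gamma+|\beta|}(p,y^\beta),\qquad S_{B(a,r)}(x,p)=(a+rx,V_rp).
\end{equation}

A measure $\Pi$ on some $\cP_n\setminus\{0\}$ is called \emph{admissible} if $\int(1\wedge|p|^2)\,\Pi(dp)<\infty$ and its image under $V_r$ satisfies
\begin{equation}\label{Eq:stable}
V_r\Pi=r^d\,\Pi\qquad(r>0).
\end{equation}
For such $\Pi$ and a bounded Borel set $A$ we define the noise $\eta^A_\Pi$ by
\begin{equation}\label{Eq:noise}
\log\EE\,e^{i(\eta_\Pi^A,f)}=\int_A\int\Big(e^{i(p,f(x+\cdot))}-1-i(p,f(x+\cdot))\one_{\{|p|\le1\}}\Big)\Pi(dp)\,dx .
\end{equation}
Measures on $\cP_0$ give stable white noise of index $d/(d-\gamma)$.

\begin{prop}\label{Prop:examples}
The following are self-similar Markov fields with exponent $\gamma$, and so are their independent sums:
\begin{enumerate}[(a)]
\item $\sigma\Gamma$ with $\sigma\ge0$, if $\gamma=d/2-s$;
\item $\eta_\Pi^\BB$ with $\Pi$ admissible, if $s=1$;
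\item any deterministic $m\in\cE'$ that is supported in $\overline\BB$ and $L$-harmonic in $\BB$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) By \eqref{Eq:greenscale}, $S_B\Gamma$ has Gaussian form $G_B$. Since $u_B$ is the orthogonal projection of $u_\BB$ onto $H_B$, the form $G_\BB-G_B$ is non-negative. It vanishes at $f=Lg$ for $g\in C_c^\infty(B)$, because then $u_B=u_\BB=g$. So we may take for $\varphi$ the centred Gaussian field with this form.

(b) By \eqref{Eq:Vr} and \eqref{Eq:stable}, $S_B\eta^\BB_\Pi\eqd\eta^B_\Pi+b$. The deterministic term $b$ comes from the change of truncation, and has the form $(b,f)=\int_B(q,f(x+\cdot))\,dx$ with $q\in\cP_n$. Inside $B$ it is a constant function. Take $\varphi=\eta_\Pi^{\BB\setminus B}-b$.

(c) Take $\varphi=m-S_Bm$.
\end{proof}

\section{Main Results}

\subsection{Definition and consequences of regularity}

We borrow the word `regular' from \cite{KST}, where it also names the property that yields L\'evy--Khintchine parameters.

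\begin{defn}\label{Def:regular}
A Markov family is \emph{regular} if every $h^B$ is infinitely divisible, and the Gaussian forms $Q_B$ and L\'evy measures $\nu_B$ have the following properties:
\begin{enumerate}[(R1)]
\item if $B'\Subset B$, then $Q_B-Q_{B'}$ is non-negative and vanishes at $Lg$ for all $g\in C_c^\infty(B')$;
\item there is a measure $N$ on $\cM$ such that $\nu_B$ is the restriction of $N$ to $\cM_B$ for every ball $B$, and $N=0$ if $s<1$.
\end{enumerate}
\end{defn}

For a self-similar field, regularity leaves no room beyond Proposition~\ref{Prop:examples}.

\begin{prop}\label{Prop:consequence}
Let $h$ be a self-similar Markov field whose family $(S_Bh)$ is regular. Then
\begin{equation}\label{Eq:decomposition}
h\eqd\sigma\Gamma+\eta_\Pi^\BB+m
\end{equation}
with independent summands. Here $\sigma\ge0$, $\Pi$ is admissible, and $m$ is as in Proposition~\ref{Prop:examples}(c). Moreover $\sigma=0$ unless $\gamma=d/2-s$, and $\Pi=0$ unless $s=1$.
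\end{prop}

\begin{proof}
\emph{The L\'evy measure.} Uniqueness of L\'evy measures shows that $N$ is invariant under every $S_B$. For $T=(x,p)$ with $x$ in a bounded set and $p\in\cP_n$, the norm $|p|$ is comparable to the norm of the vector $((T,y^\beta))_{|\beta|\le n}$. Hence
\begin{equation}\label{Eq:integrable}
\int_{B\times\cP_n}(1\wedge|p|^2)\,dN<\infty
\end{equation}
for all $B$ and $n$. For a Borel set $E\subset\cP_n$ that is bounded away from $0$, the measure $N(\,\cdot\times E)$ is thus locally finite and translation invariant. Therefore $N=dx\otimes\Pi$ for a measure $\Pi$ on $\cP\setminus\{0\}$. Invariance under $S_{B(0,r)}$ gives \eqref{Eq:stable}.

The set $K$ of Proposition~\ref{Prop:LK}, taken for $h$, consists of distributions of order at most some $n$. So $\Pi(\cP\setminus\cP_n)<\infty$. Since $\cP\setminus\cP_n$ is invariant under $V_r$, equation \eqref{Eq:stable} forces its measure to be zero. Together with \eqref{Eq:integrable} this shows that $\Pi$ is admissible.

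\emph{The Gaussian form.} For $g\in C_c^\infty(\RR^d)$ and $f\in\cE$ put
\[
\Theta(g,f)=Q_B(Lg,f),
\]
where $B$ is any ball containing $\supp g$. By (R1) and the Cauchy--Schwarz inequality this does not depend on $B$, since two balls can be compared with a larger one. The form $\Theta$ is bilinear, separately continuous and translation invariant.

It also vanishes when $f$ and $g$ have disjoint supports. Indeed, by a partition of unity we may assume that $g$ is supported in a ball $B$ with $\overline B\cap\supp f=\emptyset$, and then $Q_B(f)=0$. By the kernel theorem, a translation invariant form is given by a convolution kernel, and here this kernel is supported at the origin. Hence
\[
\Theta(g,f)=\int g\,P(\partial)f
\]
for a polynomial $P$.

Self-similarity gives $\Theta(g(\cdot/r),f(\cdot/r))=r^{2(d-\gamma)-2s}\,\Theta(g,f)$. So $P$ is zero or homogeneous of degree $2\gamma+2s-d$, which is less than $2$. Since $\Theta(g,Lg')=Q_B(Lg,Lg')$ is symmetric in $g$ and $g'$, the polynomial $P$ is even. Thus $P$ is a constant. It is non-negative because $Q_B$ is, so we write $P=\sigma^2$, and $\sigma=0$ unless $\gamma=d/2-s$.

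We claim that $Q_\BB=\sigma^2G_\BB$. For $g\in C_c^\infty(\BB)$ we have
\[
0\le Q_\BB(f-Lg)=Q_\BB(f)-2\sigma^2\int fg+\sigma^2\|g\|_L^2 ,
\]
so $Q_\BB\ge\sigma^2G_\BB$ by \eqref{Eq:green}.

For the converse let $r>1$, and let $u\in H_{B(0,r)}$ solve $Lu=f$ in $B(0,r)$. Put $g=u*\zeta_\delta$, where $\zeta_\delta$ is a standard mollifier. For small $\delta$ we have $Lg=f*\zeta_\delta$ near $\overline\BB$. If $B$ is a ball containing $\overline\BB$ and $\supp g$, then (R1) gives
\[
Q_\BB(f*\zeta_\delta)=Q_\BB(Lg)\le Q_B(Lg)=\sigma^2\|g\|_L^2\le\sigma^2\|u\|_L^2=\sigma^2G_{B(0,r)}(f).
\]
Let $\delta\downarrow0$, and then $r\downarrow1$ using \eqref{Eq:greenscale}. The claim follows.

\emph{The deterministic part.} The fields $h$ and $\sigma\Gamma+\eta^\BB_\Pi$ have the same Gaussian form and the same L\'evy measure. So \eqref{Eq:decomposition} holds for some $m\in\cE'$ supported in $\overline\BB$.

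Let $B=B(a,r)\Subset\BB$ and $g\in C_c^\infty(B)$. For any self-similar Markov field $Y$ we have $(Y,Lg)\eqd(S_BY,Lg)$. We apply this to $h$ and to $\sigma\Gamma+\eta^\BB_\Pi$, whose characteristic functionals have no zeros, and obtain $(m,Lg)=(S_Bm,Lg)$. Hence $v=Lm$ satisfies
\[
v(a+r\,\cdot)=r^{-\gamma-2s}\,v\quad\text{in }\BB .
\]
The right side does not depend on $a$, so $v$ is constant in $\BB$. Since $\gamma+2s>0$, the constant is zero.
\end{proof}

\subsection{Auxiliary Results}

The first lemma is the skeleton argument.

\begin{lem}\label{Lem:skeleton}
In a Markov family every $h^B$ is infinitely divisible. For $B'\Subset B$, the law of $\varphi$ in Definition~\ref{Def:family}(ii) is uniquely determined, and it is infinitely divisible as well.
\end{lem}

\begin{proof}
Let $B=B(a_1,r_1)$ and $B'=B(a_0,r_0)\Subset B$. We also allow the degenerate case $r_0=0$, $a_0=a_1$. For $t\in[0,1]$ let $B_t$ be the ball whose centre and radius interpolate linearly between those of $B'$ and $B$. Since $|a_1-a_0|<r_1-r_0$, we have $B_t\Subset B_{t'}$ for $t<t'$. Applying (ii) along the skeleton $t_j=j/n$ gives independent $\varphi_{n,1},\dots,\varphi_{n,n}$ with
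\begin{equation}\label{Eq:skeleton}
\chi_{B_{t_j}}(f)=\chi_{B_{t_{j-1}}}(f)\,\EE\,e^{i(\varphi_{n,j},f)},\qquad
\chi_B(f)=\chi_{B'}(f)\prod_{j=1}^n\EE\,e^{i(\varphi_{n,j},f)} .
\end{equation}
In the degenerate case we take $\varphi_{n,1}=h^{B_{t_1}}$.

Fix $f_1,\dots,f_k\in\cE$ and put $v(t,\theta)=\chi_{B_t}(\sum_l\theta_lf_l)$. By (iii) and the Cram\'er--Wold theorem, the law of $((h^{B_t},f_l))_{l\le k}$ is weakly continuous in $t$. So $v$ is jointly continuous on $[0,1]\times\RR^k$. As $v(t,0)=1$, there is $\delta>0$ with $|v(t,\theta)|\ge1/2$ for all $t$ and all $|\theta|\le\delta$.

For such $\theta$, the characteristic function of $Y_{n,j}=((\varphi_{n,j},f_l))_{l\le k}$ equals $v(t_j,\theta)/v(t_{j-1},\theta)$. It tends to $1$ as $n\to\infty$, uniformly in $j$ and in $|\theta|\le\delta$. Therefore $\max_j\mathbb P(|Y_{n,j}|>\eps)\to0$ for every $\eps>0$. By Khintchine's theorem \cite[Thm.~9.3]{Sato}, a limit in law of the row sums of such an array is infinitely divisible.

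In the degenerate case every row sum has the law of $((h^B,f_l))_{l\le k}$. Hence all $h^B$ are infinitely divisible, and no $\chi_B$ has a zero. In the general case it follows that $\varphi$ has characteristic functional $\chi_B/\chi_{B'}$. By \eqref{Eq:skeleton} the same is true of $\sum_j\varphi_{n,j}$ for every $n$, so $\varphi$ is infinitely divisible too.
\end{proof}

\begin{rem}
The products
\[
\prod_{j\le k}e^{i(\varphi_{n,j},f)}\,\chi_{B_{t_{j-1}}}(f)\big/\chi_{B_{t_j}}(f),\qquad k=0,\dots,n,
\]
form the discrete exponential martingale of \cite{KST} in our setting, and \eqref{Eq:skeleton} says that its mean is one. The resulting estimate
\[
\sum_j\big(1-|\EE\,e^{i(\varphi_{n,j},f)}|^2\big)\le-\log|\chi_B(f)|^2
\]
is uniform in $n$, and corresponds to their bound on difference quotients. No stopping is needed here, because the normalizing factors are deterministic.
\end{rem}

The next lemma is deterministic.

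\begin{lem}\label{Lem:analytic}
Let $T\in\cE'$ be non-zero and supported in $\overline B$, and let $B\Subset B^+$.
\begin{enumerate}[(a)]
\item $T$ is not $L$-harmonic in $B^+$.
\item If $s<1$ and $T\in\cM$, then $T$ is not $L$-harmonic in any non-empty open set.
\end{enumerate}
\end{lem}

\begin{proof}
The Fourier transform of $LT$ is $|\xi|^{2s}\widehat T(\xi)$, so $LT\ne0$. Off $\supp T$, the distribution $LT$ vanishes if $s=1$, and is a multiple of $T*|\cdot|^{-d-2s}$ if $s<1$. In both cases it is real analytic there.

(a) If $LT$ vanished in $B^+$, it would also vanish on the connected set $\RR^d\setminus\overline B$, and hence everywhere.

(b) We may assume that $T$ is supported at $0$, so that $\widehat T$ is a non-zero polynomial. If $LT$ vanished on an open set, it would be supported at $0$ by analyticity. Then $|\xi|^{2s}\widehat T(\xi)$ would be a polynomial. For $0<s<1$ this fails on every line through the origin on which $\widehat T$ is not identically zero.
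\end{proof}

In \cite{BPR1,BPR2} a field is defined only on its open domain, and nothing is prescribed about $h^B$ on $\partial B$. The last lemma connects that setting with Definition~\ref{Def:field}. Let $s=1$, and consider the following conditions on a random distribution $h$ on $\BB$.
\begin{enumerate}
\item[(W)] For each $B\Subset\BB$ we can realize $h=h_B+\varphi_B$, where $h_B$ and $\varphi_B$ are independent linear processes indexed by $C_c^\infty(\BB)$. The process $h_B$ vanishes outside $\overline B$, its restriction to $B$ has the law of $S_Bh$, and the restriction of $\varphi_B$ to $B$ is a harmonic function.
\item[(T)] Let $f\in\cE$, and let $\kappa_n\in C_c^\infty(\BB)$ be radial functions with values in $[0,1]$ whose supports leave every compact subset of $\BB$. Then $(h,f\kappa_n)\to0$ in probability.
\end{enumerate}
The functions $f\kappa_n$ are bounded and their mass tends to zero. Thus (T) says only that $h$ does not charge thin boundary layers. It is much weaker than a zero boundary condition: Cauchy noise and constants satisfy it.

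\begin{lem}\label{Lem:extension}
If $h$ satisfies \textup{(W)} and \textup{(T)}, then it has the law of the restriction to $\BB$ of a self-similar Markov field.
\end{lem}

\begin{proof}
Let $\vartheta_n\in C_c^\infty(\BB)$ be radial, with values in $[0,1]$, and eventually equal to $1$ on each compact subset of $\BB$. A difference $\vartheta_n-\vartheta_{n'}$ is the difference of two functions of the type occurring in (T). Hence
\[
(\bar h,f)=\lim_n(h,f\vartheta_n),\qquad f\in\cE,
\]
exists in probability and does not depend on the choice of $(\vartheta_n)$. By the Banach--Steinhaus theorem, $\bar h$ is continuous in probability on $\cE$. Its law is therefore that of a random element of $\cE'$, which is supported in $\overline\BB$ and extends $h$.

Fix $B=B(a,r)\Subset\BB$. Extend the restriction of $h_B$ to $B$ in the same way. The result $\bar h_B$ is measurable with respect to $h_B$ and has the law of $S_B\bar h$. The process $\bar\varphi=\bar h-\bar h_B$ is continuous in probability and harmonic in $B$. It remains to show that $(\bar\varphi,f)$ is measurable with respect to $\varphi_B$. Polynomials are dense in $\cE$, so we may take $f$ to be a polynomial.

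Let $\kappa_\delta$ be smooth and radial about $a$, with values in $[0,1]$. We choose it equal to $1$ within distance $\delta$ of $\partial B$, and equal to $0$ beyond distance $2\delta$. By (W),
\[
(\bar h,f)-(h,f\kappa_\delta)-\big(h_B,f(1-\kappa_\delta)\one_B\big)
\]
is measurable with respect to $\varphi_B$. The last term tends to $(\bar h_B,f)$ as $\delta\downarrow0$. So it suffices to prove that $(h,f\kappa_\delta)\to0$ in probability.

We apply (W) to $B_\delta=B(a,r+3\delta)$. After rescaling $B_\delta$ to $\BB$, condition (T) for finitely many monomials gives $(h_{B_\delta},f\kappa_\delta)\to0$.

Now let $w$ be any harmonic function on $B_\delta$. By orthogonality of spherical harmonics, $\int wf\kappa_\delta$ is a linear combination, with coefficients $O(\delta)$, of the Taylor coefficients of $w$ at $a$ of degree at most $\deg f$. These Taylor coefficients can be written as $\int wg_j$ with finitely many fixed $g_j\in C_c^\infty(B(a,r/2))$. The variables
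\[
(\varphi_{B_\delta},g_j)=(h,g_j)-(h_{B_\delta},g_j)
\]
are tight as $\delta\downarrow0$, since the rescaled functions $g_j$ converge in $C_c^\infty(\BB)$. Hence $(\varphi_{B_\delta},f\kappa_\delta)\to0$ as well.
\end{proof}

\subsection{Markov families are regular}

\begin{thm}\label{Thm:main}
Every Markov family is regular. In particular, for $s<1$ every Markov family is Gaussian.
\end{thm}

\begin{proof}
Let $B'\Subset B$. By Lemma~\ref{Lem:skeleton}, all three terms in $h^B\eqd h^{B'}+\varphi$ are infinitely divisible. Write $Q_{B,B'}$ and $\nu_{B,B'}$ for the Gaussian form and the L\'evy measure of $\varphi$. Then
\begin{equation}\label{Eq:additive}
Q_B=Q_{B'}+Q_{B,B'},\qquad\nu_B=\nu_{B'}+\nu_{B,B'} .
\end{equation}
Since $(\varphi,Lg)=0$ for $g\in C_c^\infty(B')$, we obtain (R1).

Using a countable dense set of such $g$, we also see that $\nu_{B,B'}$ is carried by the distributions that are $L$-harmonic in $B'$. In the same way, $\nu_{B'}$ is carried by the distributions supported in $\overline{B'}$. Consequently $\nu_B$-almost every $T$ has the following property, simultaneously for all balls $B'\Subset B$ with rational centre and radius:
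\begin{equation}\label{Eq:dichotomy}
\supp T\subset\overline{B'}\qquad\text{or}\qquad T\text{ is $L$-harmonic in }B'.
\end{equation}

Fix $B\Subset B^+$. As $\nu_B\le\nu_{B^+}$, for $\nu_B$-almost every $T$ the alternative \eqref{Eq:dichotomy} holds for all rational $B'\Subset B^+$. Such a $T$ is non-zero and supported in $\overline B$. By Lemma~\ref{Lem:analytic}(a) there is a point $x\in B^+\cap\supp LT$. Applying \eqref{Eq:dichotomy} to small balls containing $x$, we find that $\supp T=\{x\}$. Thus $\nu_B$ is carried by $\cM_{\overline B}$.

Let $s<1$. Applying \eqref{Eq:dichotomy} to a ball whose closure avoids $x$ contradicts Lemma~\ref{Lem:analytic}(b). So $\nu_B=0$, and the proof is complete in this case.

Let $s=1$. No element of $\cM_{B'}$ is harmonic in $B'$, so \eqref{Eq:additive} shows that $\nu_B=\nu_{B'}$ on $\cM_{B'}$ whenever $B'\Subset B$. Hence there is a measure $N$ on $\cM$ that agrees with $\nu_B$ on $\cM_B$ for every ball $B$.

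It remains to exclude mass on the sphere. Let $B=B(a,r)$ and $B_\pm=B(a,r\pm\delta)$. On $\cM_{\partial B}$ we have $\nu_{B_+}=N$ and $\nu_{B_-}=0$, so $\nu_{B_+,B_-}=N$ there. By \eqref{Eq:real},
\[
\int_{\cM_{\partial B}}\big(1-\cos(T,f)\big)\,N(dT)\le\log|\chi_{B_-}(f)|-\log|\chi_{B_+}(f)| .
\]
The right side tends to $0$ with $\delta$, by Definition~\ref{Def:family}(iii). This holds for every $f$, so $N(\cM_{\partial B})=0$. Since $\nu_B\le\nu_{B_+}$, also $\nu_B(\cM_{\partial B})=0$. This proves (R2).
\end{proof}

Combining Theorem~\ref{Thm:main} with Remark~\ref{Rem:family} and Propositions~\ref{Prop:examples} and~\ref{Prop:consequence} gives the classification.

\begin{thm}\label{Thm:class}
Let $0\le\gamma<d/2$. The self-similar Markov fields with exponent $\gamma$ are exactly the fields $\sigma\Gamma+\eta_\Pi^\BB+m$ described in Proposition~\ref{Prop:consequence}.
\end{thm}

For the rest of the paper let $s=1$. We turn to boundary conditions. Fix one non-negative function $u\in C_c^\infty((1,2))$ with $u\neq0$, and put
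\[
\rho_\eps(x)=\eps^{-1}u\big((1-|x|)/\eps\big).
\]
Up to a factor with a positive limit, $(h,\rho_\eps)$ is an average of $h$ over spheres close to $\partial\BB$.

\begin{thm}\label{Thm:dirichlet}
Let $h$ be a self-similar Markov field with exponent $\gamma\in[0,d/2)$.
\begin{enumerate}[(a)]
\item If $(h,\rho_\eps)\to0$ in probability as $\eps\downarrow0$, then $h$ is Gaussian.
\item If $(h,f\rho_\eps)\to0$ in probability for every polynomial $f$, then in $\BB$ the field $h$ has the law of $\sigma\Gamma$ for some $\sigma\ge0$. Here $\sigma=0$ unless $\gamma=(d-2)/2$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Write $h$ as in \eqref{Eq:decomposition} and suppose that $\Pi\ne0$. By assumption, $\EE\,e^{i\theta(h,\rho_\eps)}\to1$ uniformly in $\theta\in[0,1]$. We integrate \eqref{Eq:real} over $\theta$ and use $\int_0^1(1-\cos\theta z)\,d\theta\ge c\,(1\wedge z^2)$. This gives
\[
I_\eps:=\int_\BB\int1\wedge\big(p,\rho_\eps(x+\cdot)\big)^2\,\Pi(dp)\,dx\longrightarrow0 .
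\]
We shall bound $I_\eps$ from below.

Write $x=(1-\eps t)\omega$ with $t\in[1,2]$ and $\omega\in S^{d-1}$. Put $\lambda=\eps^{d-\gamma-1}\le1$ and
\[
w_{\eps,t,\omega}(y)=u\big((1-|x+\eps y|)/\eps\big).
\]
Then $(V_\eps p,\rho_\eps(x+\cdot))=\lambda(p,w_{\eps,t,\omega})$. By \eqref{Eq:stable}, for small $\eps$,
\begin{equation}\label{Eq:Ieps}
I_\eps\ge\tfrac12\,\eps^{1-d}\int_{\{|p|\ge1/\lambda\}}J_\eps(p/|p|)\,\Pi(dp),
\end{equation}
where
\[
J_\eps(p)=\int_{S^{d-1}}\int_1^21\wedge(p,w_{\eps,t,\omega})^2\,dt\,d\omega .
\]

As $\eps\downarrow0$, the derivatives of $w_{\eps,t,\omega}$ at $y=0$ converge, uniformly in $(t,\omega)$, to those of $w_{0,t,\omega}(y)=u(t-\omega\cdot y)$. So $J_\eps\to J_0$ uniformly on the unit sphere of $\cP_n$. Let $(p,f)=\sum_kP_k(\partial)f(0)$ with $P_k$ homogeneous of degree $k$. Then
\[
(p,w_{0,t,\omega})=\sum_k(-1)^kP_k(\omega)\,u^{(k)}(t).
\]
The derivatives of $u$ are linearly independent, since $u$ is non-zero and has compact support. Hence $J_0(p)>0$ for $p\ne0$. By compactness there is $c_1>0$ such that $J_\eps\ge c_1$ on the unit sphere of $\cP_n$ for all small $\eps$.

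Let $E=\{|p|\ge1\}$. By \eqref{Eq:stable} we have $\Pi(E)>0$ and $\Pi(V_rE)=r^{-d}\,\Pi(E)$. By \eqref{Eq:Vr}, $V_rE\subset\{|p|\ge r^{d-\gamma}\}$ for $r\ge1$. With $\alpha=d/(d-\gamma)$ it follows that
\[
\Pi(|p|\ge1/\lambda)\ge\lambda^\alpha\,\Pi(E)=\eps^{d-\alpha}\,\Pi(E).
\]
Now \eqref{Eq:Ieps} gives $I_\eps\ge\frac12c_1\Pi(E)\,\eps^{1-\alpha}$. Since $\gamma\ge0$, we have $\alpha\ge1$, which contradicts $I_\eps\to0$.

(b) By (a), $h\eqd\sigma\Gamma+m$. The Gaussian variables $(h,f\rho_\eps)$ tend to zero in probability, so their means $(m,f\rho_\eps)$ tend to zero. In $\BB$ the distribution $m$ is a harmonic function, and we expand it in homogeneous harmonic polynomials $m_\ell$. For $f=m_\ell$ we have
\[
(m,f\rho_\eps)\longrightarrow\int u(t)\,dt\int_{S^{d-1}}m_\ell^2\,d\omega .
\]
Hence every $m_\ell$ vanishes.
\end{proof}

\begin{rem}
Theorem~\ref{Thm:dirichlet}(b) is the characterization of \cite{AP} with the moment assumptions removed. The boundary condition is needed only in probability, and only along one family $\rho_\eps$; note that any polynomial is a difference of two that are positive on $\overline\BB$. The restriction $\gamma\ge0$ cannot be dropped. For $\gamma<0$, symmetric stable white noise of index $\alpha=d/(d-\gamma)<1$ satisfies all the other hypotheses, because $\int|f\rho_\eps|^\alpha=O(\eps^{1-\alpha})$.
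\end{rem}

Finally let $d=2$ and $\gamma=0$, and identify $\RR^2$ with $\CC$. A conformal map $\Phi$ acts on distributions by
\[
(\Phi_*T,f)=(T,|\Phi'|^2\,f\circ\Phi).
\]
Suppose that a random distribution $h^D$ is given on each simply connected domain $D\ne\CC$. The collection is \emph{conformally invariant} if $\Phi_*h^D\eqd h^{\Phi(D)}$ for all conformal maps $\Phi$ on $D$. In that case $S_Bh^\BB\eqd h^B$, so (W) is the domain Markov property of \cite{BPR1,BPR2} for discs inside the unit disc. We write $\Gamma^D$ for the Dirichlet free field in $D$.

\begin{thm}\label{Thm:conformal}
A conformally invariant collection $(h^D)$ has the property that $h^\BB$ satisfies \textup{(W)} and \textup{(T)} if and only if there are constants $\sigma,c\ge0$ and $m\in\RR$ such that, on every $D$,
\begin{equation}\label{Eq:conformal}
h^D\eqd\sigma\Gamma^D+c\,\cC+m .
\end{equation}
Here $\cC$ is the Cauchy white noise \eqref{Eq:cauchy}, independent of $\Gamma^D$.
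\end{thm}

\begin{proof}
The Dirichlet energy, $\int|f|$ and $\int f$ are conformally invariant, so each summand in \eqref{Eq:conformal} is conformally invariant. Each satisfies (W), as in Proposition~\ref{Prop:examples}. Each satisfies (T), because $f\kappa_n\to0$ in $L^2$. This proves sufficiency.

For necessity it is enough to consider $D=\BB$. By Lemma~\ref{Lem:extension} and Theorem~\ref{Thm:class},
\[
h^\BB\eqd\sigma\Gamma+\eta^\BB_\Pi+m\quad\text{in }\BB,
\]
with $m$ harmonic. Countably many functions in $C_c^\infty(\BB)$ separate the elements of $\cM_\BB\cup\{0\}$. So the law of $h^\BB$ determines $dx\otimes\Pi$ on $\cM_\BB$, and this measure is invariant under every conformal automorphism $\Phi$ of $\BB$.

\emph{Invariance of $\Pi$.} We have $\Phi_*(x,p)=(\Phi(x),U_{\Phi,x}p)$, where
\[
(U_{\Phi,x}p,f)=\big(p,\ |\Phi'(x+\cdot)|^2f(\Phi(x+\cdot)-\Phi(x))\big).
\]
A change of variables shows that $U_{\Phi,x}\Pi=|\Phi'(x)|^2\,\Pi$ for almost every $x$. By continuity this holds for every $x$.

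Take $x=0$ and $\Phi(z)=(z+\bar b)/(1+bz)$ with $|b|<1$. Then $\Phi(z)-\Phi(0)=rz/(1+bz)$ with $r=1-|b|^2$. Hence $U_{\Phi,0}=V_rU_b$, where
\[
(U_bp,f)=\big(p,\ |1+bz|^{-4}f(z/(1+bz))\big).
\]
By \eqref{Eq:stable} we conclude that $U_b\Pi=\Pi$.

\emph{Only order zero occurs.} Let $k$ be the smallest integer such that $\Pi$ is carried by $\cP_k$, and suppose that $k\ge1$. Put $p^{j,l}=(p,z^j\bar z^l)$. On $\cP_k$ the map $U_b$ fixes the coordinates with $j+l=k$. For $j+l=k-1$ it acts by
\begin{equation}\label{Eq:shear}
(U_bp)^{j,l}=p^{j,l}-(j+2)\,b\,p^{j+1,l}-(l+2)\,\bar b\,p^{j,l+1}.
\end{equation}
For $\delta>0$ the set $\{\max_{j+l=k}|p^{j,l}|>\delta\}$ is invariant under $U_b$ and has finite measure. By Poincar\'e recurrence, almost every orbit of $U_b$ in this set has a bounded subsequence.

Along an orbit the coordinate \eqref{Eq:shear} moves in an arithmetic progression, so its increment must vanish. Using $b=1/2$ and $b=i/2$, we get $p^{j+1,l}=p^{j,l+1}=0$ for all $j+l=k-1$. Thus the set is null for every $\delta$, which contradicts the choice of $k$.

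\emph{Conclusion.} Now $\Pi$ is carried by the multiples $t\delta_0$. By \eqref{Eq:stable} it has a density $c_\pm t^{-2}$ on the two half-lines. The formula for $1$-stable laws \cite[\S14]{Sato} gives, for $f\in C_c^\infty(\BB)$,
\[
\log\EE\,e^{i(h^\BB,f)}=-\frac{\sigma^2}2G_\BB(f)-c\int|f|-i\beta\int f\log|f|+i\int mf .
\]
Here $c=\frac\pi2(c_++c_-)$ and $\beta=c_+-c_-$, and a constant has been absorbed into $m$.

The left side and the first two terms on the right do not change when $f$ is replaced by $|\Phi'|^2f\circ\Phi$. Comparing the remaining terms, we obtain
\[
m\circ\Phi=m-2\beta\log|\Phi'|
\]
for every automorphism $\Phi$. At $z=0$ this reads $m(a)=m(0)-2\beta\log(1-|a|^2)$ for all $a\in\BB$. Since $m$ is harmonic, $\beta=0$ and $m$ is constant.
\end{proof}

We do not know whether (T) can be omitted from Theorem~\ref{Thm:conformal}. It causes no loss in the problem with which we began, because it is part of the Dirichlet condition of \cite{BPR2}. We state that condition in the unit disc, with convergence in probability only:
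\begin{enumerate}
\item[(D)] If $f_n\in C_c^\infty(\BB)$ are non-negative, their supports leave every compact subset of $\BB$, and $G_\BB(f_n)\to0$, then $(h^\BB,f_n)\to0$ in probability.
\end{enumerate}

\begin{cor}\label{Cor:BPR}
Let $(h^D)$ be conformally invariant, and let $h^\BB$ satisfy the domain Markov property \textup{(W)} and the Dirichlet condition \textup{(D)}. Then there is $\sigma\ge0$ such that $h^D\eqd\sigma\Gamma^D$ for every $D$.
\end{cor}

\begin{proof}
On $\overline\BB$ any $f\in\cE$ is a difference of two positive smooth functions, and $G_\BB(f\kappa_n)\le C\int(f\kappa_n)^2\to0$. So (D) implies (T), and Theorem~\ref{Thm:conformal} gives \eqref{Eq:conformal}.

The Green potential of $\rho_\eps$ is $O(\eps)$ uniformly in $\BB$, so $G_\BB(\rho_\eps)\to0$. By (D), $(h^\BB,\rho_\eps)\to0$ in probability. On the other hand, with $\mu=\lim\int\rho_\eps>0$, the characteristic function of $(h^\BB,\rho_\eps)$ converges to $\theta\mapsto\exp(-c\mu|\theta|+im\mu\theta)$. Hence $c=m=0$.
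\end{proof}

\end{document}
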